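\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Positive energy-momentum and Poincar\'e charges of finite regions in the teleparallel equivalent of general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The teleparallel energy-momentum depends on the choice of a frame. It is shown that every two-sphere obeying a pointwise convexity condition carries a distinguished frame, unique up to a global Lorentz transformation. In this frame the dominant energy condition makes the energy-momentum future causal, and zero only for flat regions. The rest mass obeys a sharp lower bound that tends to twice the irreducible mass at a horizon. The teleparallel angular momentum is completed by an orbital part, and the resulting ten surface integrals satisfy the Poincar\'e algebra with all boundary terms retained. They vanish in flat space-time, reproduce the Komar angular momentum, and have the expected limits on large spheres. The construction applies to every Boyer--Lindquist sphere outside a Kerr black hole, including the extreme one.
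\end{abstract}

\section{Introduction}

In the teleparallel equivalent of general relativity (TEGR), a region $V$ bounded by a closed surface $S$ is assigned the energy-momentum and angular momentum
\begin{equation}
P^a=-\oint_S dS_i\,\Pi^{ai}\,,\qquad
L^{ab}=-\int_V d^3x\;2\Pi^{[ab]}\,,
\label{PL}
\end{equation}
where $\Pi^{ai}=-e\Sigma^{a0i}/4\pi$ is conjugate to the tetrad $e_{ai}$. Maluf \cite{Maluf} reviews these definitions and gives three main arguments in their favour. The energy tends to the ADM energy, the Poisson brackets are those of the Poincar\'e group, and in a suitable frame the energy within the Kerr horizon is close to $2m_{irr}$, twice the irreducible mass. Some questions remain open. No rule is given that selects a frame on a general surface, and the energy has no definite sign. The brackets are formal, because $P^a$ is a boundary term and the symplectic structure takes no account of the boundary. Moreover, $L^{(1)(2)}$ equals $\frac23ma$ for static observers in the Kerr space-time, and vanishes in the time gauge \cite{Maluf,FC}.

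Several rules for the frame have been proposed. Nester \cite{Nester} imposed elliptic conditions on a maximal slice in order to prove that the total energy is positive. Other proposals switch off the physical parameters of the metric, which is known to be ambiguous \cite{EKPT}, or ask that the gravitational energy-momentum tensor vanish \cite{BHK}, or restrict the motion of the observers \cite{Formiga}. To our knowledge, none of them has been shown to determine a frame on a general finite surface and to make $P^a$ causal there.

More is known about quasi-local quantities outside the TEGR \cite{SzReview}. The Brown--York and Liu--Yau energies are non-negative for surfaces of positive Gauss curvature \cite{BY}, but need not vanish in flat space-time \cite{OST}. Wang and Yau \cite{WY} removed this defect by using isometric embeddings into Minkowski space. Chen, Wang and Yau \cite{CWY} then defined ten charges, which presuppose a solution of the non-linear optimal embedding equation. The recent results of Refs.~\cite{Recent} also rest on a reference embedding.

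The closest earlier work is that of Dougan and Mason \cite{DM}. Their holomorphic spinors define a frame in which the energy-momentum is causal, provided the surface is generic. Szabados \cite{Sz94} analysed the exceptional surfaces and the case of zero mass, and found that the limit at a marginally trapped surface can be ambiguous. He also studied the spin part of the angular momentum in this frame \cite{Sz99}. Bergqvist \cite{Bergqvist} observed that positivity uses only one of the two Dougan--Mason equations.

In this paper we construct a frame that needs neither genericity nor an isometric embedding of $S$. Let $S$ be a spacelike topological sphere of area $4\pi R^2$. Let $\chi$ be the second fundamental form of its outgoing null normal, $\theta_+$ the trace of $\chi$, and $-\theta_-$ the ingoing null expansion. We call $S$ \emph{admissible} if $\chi$ is positive definite and $\theta_-$ is positive somewhere. For every admissible $S$ we prove the following.

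\begin{itemize}
\item[{\bf (i)}] The geometry of $S$ determines a tetrad along $S$, which we call the \emph{Gauss frame}, and four functions $X^a$. They are unique up to a global Poincar\'e transformation, and define $P^a$ and a total angular momentum $J^{ab}$ whose spin part is $L^{ab}$.

\item[{\bf (ii)}] If $S$ bounds a region $V$ that obeys the dominant energy condition, then $P^a$ is future causal or zero. It is zero if and only if the space-time curvature vanishes on $V$, and then $J^{ab}=0$ as well.

\item[{\bf (iii)}] Under the same hypothesis, with the null normals normalized as in Section 2.2, the mass $M=\sqrt{-P^aP_a}$ satisfies
\begin{equation}
M\ \ge\ R\left(1-\frac R2\,\max\theta_+\,
\sqrt{\frac{\max\theta_-}{\min\theta_+}}\;\right).
\label{bound}
\end{equation}
Equality holds on the symmetry spheres outside a Schwarzschild black hole.

\item[{\bf (iv)}] On the vacuum phase space extended by $X^a$, the quantities $P^a$ and $J^{ab}$ are Hamiltonian generators and satisfy the Poincar\'e algebra.

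\item[{\bf (v)}] In axial symmetry, $J^{(1)(2)}$ is the Komar angular momentum.
\end{itemize}
We also show that $P^a$ has the ADM, Bondi and small sphere limits, and that $J^{ab}$ yields the standard angular momentum and center of mass of asymptotically Schwarzschild data.

Some of the tools are borrowed. A two-sphere may be placed in the light cone by uniformizing its metric \cite{Cone}; we apply this device to a multiple of $\chi^2$ instead. The argument of Section 3.2 is essentially that of Ref.~\cite{DM} (see also \cite{HMR}). B\"ar's eigenvalue estimate \cite{Baer} was used for a Penrose-like inequality by Herzlich \cite{Herzlich}. The need for both a spin and an orbital term is known from teleparallel Hamiltonian boundary terms \cite{Orbital}. Boundary variables were added to the phase space by Regge and Teitelboim \cite{RT}, and at finite distance in Refs.~\cite{Edge}, where other Poincar\'e-like boundary algebras appear.

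\bigskip
\noindent{\bf Notation}: we take $G=c=1$, the signature $(-,+,+,+)$ and the index conventions of Ref.~\cite{Maluf}. A vector $Y$ has tetrad components $Y^a=e^a{}_\mu Y^\mu$, and a dot denotes the scalar product. The Levi-Civita derivative is $\nabla$. The Weitzenb\"ock derivative $\tilde\nabla$ is the ordinary derivative of the tetrad components. Indices $A,B=1,2$ are orthonormal indices on $S$, summed when repeated. All fields are smooth, and tetrads are oriented and time oriented. The area element is understood in $\oint$, and $\|\cdot\|$ is the $L^2$ norm on $S$.

\section{The tetrad fields on a closed surface}

\subsection{Geometrical identities}

Let $q$ be the metric of $S$, and let $(u,E_1,E_2,\nu)$ be a local oriented orthonormal basis, with $E_A$ tangent to $S$, $u$ future directed and $\nu$ outward. We write $\partial_A$ for the derivative along $E_A$. With $\ell=u+\nu$ and $n=u-\nu$ we define
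\begin{equation}
\begin{aligned}
\chi_{AB}&=E_B\cdot\nabla_A\ell\,,&\qquad \chi^-_{AB}&=-E_B\cdot\nabla_An\,,\\
\alpha_A&=\nu\cdot\nabla_Au\,,& \omega_A&=E_2\cdot\nabla_AE_1\,.
\end{aligned}
\end{equation}
The traces of $\chi$ and $\chi^-$ are $\theta_+$ and $\theta_-$. A tilde marks the same quantities computed with $\tilde\nabla$. Unlike $\chi$, the tensor $\tilde\chi$ need not be symmetric.

The Levi-Civita spin connection of the tetrad is $C(X;Y,Z)=Y\cdot(\nabla_X-\tilde\nabla_X)Z$, which is antisymmetric in $Y$ and $Z$. If $C(Z)$ is its trace over the first two arguments, the superpotential reads \cite{Maluf}
\[
\Sigma(X,Y,Z)=-\tfrac12\left[C(X;Y,Z)-(X\cdot Y)\,C(Z)+(X\cdot Z)\,C(Y)\right].
\]
We have $P^a=\oint p^a$, where $p\cdot X=-\Sigma(X,u,\nu)/4\pi$. The derivatives normal to $S$ cancel in this expression, and the products of $8\pi p$ with $E_A$, $u$ and $\nu$ are $C(E_A;u,\nu)$, $C(E_A;E_A,\nu)$ and $C(E_A;E_A,u)$, respectively. Therefore
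\begin{equation}
8\pi p=\tfrac12(\tilde\theta_+-\theta_+)\,n+\tfrac12(\tilde\theta_--\theta_-)\,\ell
+(\tilde\alpha_A-\alpha_A)E_A\,.
\label{p}
\end{equation}
The known identity $16\pi\Pi^{[ab]}=\partial_i[e(e^{ai}e^{b0}-e^{bi}e^{a0})]$ \cite{FC} gives
\begin{equation}
L^{ab}=\frac1{8\pi}\oint(\nu^au^b-\nu^bu^a)\,.
\label{L}
\end{equation}
Thus $P^a$ and $L^{ab}$ depend only on the tetrad along $S$. Any tetrad along $S$ extends to $V$, because every map from a two-sphere into the Lorentz group is contractible.

\subsection{The Gauss frame}

Let $S$ be admissible. A boost $\ell\to e^f\ell$, $n\to e^{-f}n$ adds $df$ to $\alpha$. We normalize the null normals by the usual condition ${\rm div}\,\alpha=0$, which fixes them up to a constant boost.

We first associate a number $\kappa$ with $S$. On half-spinors $y$ of $S$ we define
\begin{equation}
{\cal D}y=-(\partial_1-i\partial_2)y+\tfrac12(\alpha-i\omega)(E_1-iE_2)\,y\,.
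\label{D}
\end{equation}
For $\alpha=0$ this is one chiral half ${\cal D}_0$ of the intrinsic Dirac operator. Since $\alpha$ is divergence free, $\alpha_1=2\partial_2\varphi$ and $\alpha_2=-2\partial_1\varphi$ for a real function $\varphi$, and hence ${\cal D}=e^{i\varphi}{\cal D}_0e^{-i\varphi}$. B\"ar's theorem \cite{Baer} states that every Dirac eigenvalue of a two-sphere of area $4\pi R^2$ has modulus at least $1/R$. Consequently
\begin{equation}
\|y\|\le R\,\|{\cal D}y\|\,.
\label{baer}
\end{equation}
For $s\ge0$ consider the quadratic form
\begin{equation}
W_s(y)=\oint\left[\frac{4\theta_+}{(\theta_++s)^2}\,|{\cal D}y|^2-\theta_-|y|^2\right].
\label{W}
\end{equation}
For $y\neq0$ it is continuous and strictly decreasing in $s$. It takes negative values for large $s$, because $\theta_->0$ somewhere. We define $\kappa$ as the largest $s$ for which $W_s$ is non-negative, and put $\kappa=0$ if there is no such $s$.

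The Gauss frame is defined by the six real conditions
\begin{align}
\tilde\chi_{AB}&=B_{AB}\equiv\left(1+\frac{\kappa}{\theta_+}\right)\chi_{AB}\,,
\label{G1}\\
\tilde\alpha_1-\alpha_1&=\tilde\omega_2-\omega_2\,,\qquad
\tilde\alpha_2-\alpha_2=-(\tilde\omega_1-\omega_1)\,.
\label{G2}
\end{align}
They do not depend on the choice of $E_A$. They are also unaffected by a constant boost, which rescales $\kappa$ and $\theta_+$ by the same factor. Equation (\ref{G2}) states that $\tilde{\cal D}={\cal D}$.

We now show that these conditions have exactly one solution, up to a global Lorentz transformation. Equation (\ref{G1}) is equivalent to
\begin{equation}
\partial_A\ell^a=B_{AB}E_B^a+\tilde\alpha_A\ell^a\,.
\label{dl}
\end{equation}
Write $\ell^a=e^b(1,\gamma)$, where $\gamma$ maps $S$ to the unit sphere $(S^2,q_0)$. We call $\gamma$ the Gauss map. The square of Eq. (\ref{dl}) is
\begin{equation}
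e^{2b}\,\gamma^*q_0=B^2\,.
\label{unif}
\end{equation}
Since $B$ is positive definite, $B^2$ is a Riemannian metric, and $\gamma$ must be an orientation preserving conformal diffeomorphism. By the uniformization theorem such a map exists, and it is unique up to a M\"obius transformation. The M\"obius transformations are precisely those induced by global Lorentz transformations of $\ell^a$.

Once $\gamma$ is chosen, Eq. (\ref{unif}) determines $b$. The vectors $F^a_A=(B^{-1})_{AB}\partial_B\ell^a$ are then orthonormal and orthogonal to $\ell^a$. The general solution of Eq. (\ref{G1}) is
\begin{equation}
E^a_A=F^a_A+v_A\ell^a\,,
\end{equation}
where $v_A$ is arbitrary, and $n^a$ is the null vector orthogonal to $E_A^a$ with $\ell\cdot n=-2$. With $\omega'_A=F_2^a\,\partial_AF_{1a}$ we find
\[
\tilde\alpha_A=-B_{AB}v_B\,,\qquad
\tilde\omega_A=\omega'_A+v_1B_{A2}-v_2B_{A1}\,.
\]
No derivative of $v_A$ appears, and Eq. (\ref{G2}) has the unique solution
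\begin{equation}
v_1=\frac{-\alpha_1-(\omega'_2-\omega_2)}{\theta_++\kappa}\,,\qquad
v_2=\frac{-\alpha_2+(\omega'_1-\omega_1)}{\theta_++\kappa}\,.
\end{equation}
It is globally defined, because $\omega'-\omega$ is a one-form on $S$.

Finally, we regard $e^a$ as a one-form on $S$ and define $X^a$ by
\begin{equation}
\Delta_qX^a={\rm div}\,e^a\,.
\label{X}
\end{equation}
The solution exists and is unique up to a constant translation. This establishes the existence and uniqueness asserted in (i).

\section{The spinor formulation}

\subsection{The Nester--Witten integral}

Let $\psi=(\psi_+,\psi_-)$ be the components of a Weyl spinor in the basis $(u,E_1,E_2,E_3=\nu)$, and let $\sigma_k$ be the Pauli matrices. The null vector of $\psi$ is $Z=|\psi|^2u+(\psi^\dagger\sigma_k\psi)E_k$, so that $Z\cdot n=-2|\psi_+|^2$ and $Z\cdot\ell=-2|\psi_-|^2$. Along $S$,
\begin{equation}
\nabla_A\psi=\partial_A\psi+\frac12
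\begin{pmatrix}\alpha_A-i\omega_A&-\chi^-_{A1}+i\chi^-_{A2}\\
\chi_{A1}+i\chi_{A2}&-\alpha_A+i\omega_A\end{pmatrix}\psi\,,
\label{conn}
\end{equation}
and the same formula with tildes gives $\tilde\nabla_A\psi$. The operator ${\cal A}=-\sigma_3\sigma_A\nabla_A$ is therefore
\begin{equation}
{\cal A}\psi=\left({\cal D}\psi_--\tfrac12\theta_+\psi_+\,,\ \
{\cal D}^\dagger\psi_+-\tfrac12\theta_-\psi_-\right).
\label{A}
\end{equation}
In its analogue $\tilde{\cal A}$, the expansions are replaced by $\tilde\theta_++i(\tilde\chi_{12}-\tilde\chi_{21})$ and $\tilde\theta_--i(\tilde\chi^-_{12}-\tilde\chi^-_{21})$. The Nester--Witten integral \cite{Witten} is
\begin{equation}
Q(\psi)={\rm Re}\oint\psi^\dagger{\cal A}\psi
=\oint\left[2\,{\rm Re}(\bar\psi_+{\cal D}\psi_-)
-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2\right].
\label{Q}
\end{equation}
It is invariant under boosts of the normals, which act by $\psi_\pm\to e^{\mp f/2}\psi_\pm$.

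Since $S$ is simply connected, a tetrad lifts to a spin frame. We call $\psi$ \emph{constant} if $\tilde\nabla_A\psi=0$. Then $Z^a$ is constant, and every future null vector arises in this way. For a constant spinor ${\cal A}\psi=({\cal A}-\tilde{\cal A})\psi$, so that
\[
2\,{\rm Re}\,\psi^\dagger{\cal A}\psi=(\tilde\theta_+-\theta_+)|\psi_+|^2
+(\tilde\theta_--\theta_-)|\psi_-|^2-(\tilde\alpha_A-\alpha_A)Z_A\,.
\]
Comparison with Eq. (\ref{p}) gives the familiar relation, valid in any frame,
\begin{equation}
Q(\psi)=-4\pi Z_aP^a\,.
\label{QP}
\end{equation}

In the Gauss frame, the first component of $\tilde{\cal A}\psi=0$ reads
\begin{equation}
2\,{\cal D}\psi_-=(\theta_++\kappa)\,\psi_+\,.
\label{key}
\end{equation}
For $\kappa=0$ this is one of the Dougan--Mason equations. By Eqs. (\ref{baer}) and (\ref{key}), neither component of a non-zero constant spinor vanishes identically. Substituting Eq. (\ref{key}) into Eq. (\ref{Q}), we obtain
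\begin{equation}
-4\pi Z_aP^a=\kappa\,\|\psi_+\|^2+\tfrac12W_\kappa(\psi_-)\,.
\label{main}
\end{equation}

\subsection{The dominant energy condition}

Let $S$ bound a compact, connected, oriented spacelike hypersurface $V$ on which the Einstein tensor $G$ obeys the dominant energy condition. We allow further boundary components, provided each of them has either $\theta_-\ge0$ or $\theta_+\ge0$ with respect to the normal pointing out of $V$. These represent trapped or marginally trapped inner boundaries. We will show that $W_0\ge0$.

For any spinor field $\phi$ on $V$, with null vector $Z$, Witten's identity \cite{Witten} is
\begin{equation}
\int_V\left[\,|\nabla_k\phi|^2-|\sigma_k\nabla_k\phi|^2+\tfrac12G(u,Z)\right]
=Q_{\partial V}(\phi)\,.
\label{witten}
\end{equation}
Here $u$ is the unit normal of $V$, the index $k$ runs over directions tangent to $V$, and $Q_{\partial V}$ is the sum of the integrals (\ref{Q}) over the boundary components.

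Given $y$, we solve $\sigma_k\nabla_k\phi=0$ with $\phi_-=y$ on $S$. On an inner component we impose $\phi_+=0$ if $\theta_-\ge0$, and $\phi_-=0$ otherwise. These chiral boundary conditions are elliptic, and the Fredholm alternative applies \cite{BB}. If $y=0$, each boundary component contributes a non-positive amount to Eq. (\ref{witten}), and $S$ contributes $-\frac12\oint\theta_+|\phi_+|^2$. Thus $\phi$ is parallel and vanishes on $S$, so $\phi=0$.

The adjoint problem is obtained by reversing the sign of the extrinsic curvature of $V$ and exchanging $\phi_+$ with $\phi_-$ in the boundary conditions. The reversal preserves the energy condition and exchanges $\theta_+$ with $\theta_-$. Hence the same argument shows that the adjoint kernel is trivial, and $\phi$ exists for every $y$.

Completing the square in Eq. (\ref{Q}), we find on $S$
\[
Q(\phi)=\tfrac12W_0(y)-\tfrac12\oint\theta_+\left|\phi_+-2{\cal D}y/\theta_+\right|^2.
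\]
Equation (\ref{witten}) now implies
\begin{equation}
\tfrac12W_0(y)\ \ge\ \int_V|\nabla_k\phi|^2\ \ge\ 0\,.
\label{W0}
\end{equation}
By the definition of $\kappa$, it follows that $W_\kappa\ge0$.

\section{Energy, momentum and angular momentum of a finite region}

\subsection{Gravitational energy-momentum}

We adopt the Gauss frame and the hypotheses of Section 3.2. Both terms on the right of Eq. (\ref{main}) are then non-negative. Hence $Z_aP^a\le0$ for all future null $Z^a$, and $P^a$ is future causal or zero.

If $P^a$ is not timelike, Eq. (\ref{main}) vanishes for some constant $\psi\ne0$. Then $\kappa=0$ and $W_0(\psi_-)=0$, and by Eq. (\ref{W0}) there is a non-zero parallel spinor on $V$. If $P^a=0$ there are two independent ones, so that $R_{\mu\nu jk}=0$ for $j,k$ tangent to $V$. This gives $G(u,u)=0$, and the dominant energy condition forces $G=0$. The vanishing of the Ricci tensor then removes the remaining components $R_{\mu j\nu k}u^\mu u^\nu$. Thus the whole curvature tensor vanishes on $V$.

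Conversely, suppose that the curvature vanishes on $S$. Then $S$ carries a tetrad that is parallel for $\nabla$. Its constant spinors satisfy ${\cal A}\psi=0$, and therefore $W_0(\psi_-)=0$. Since $W_s(\psi_-)$ is strictly decreasing, $\kappa=0$. The parallel tetrad thus solves Eqs. (\ref{G1}) and (\ref{G2}), and by uniqueness it is the Gauss frame. Equation (\ref{p}) gives $p=0$ at every point. Note that $S$ need not lie in a hyperplane.

We turn to the lower bound. Given a future unit timelike vector $T^a$, there are constant spinors $\psi,\psi'$ with $Z^a+Z'^a=2T^a$ and $\psi_+\psi'_--\psi_-\psi'_+=1$. Let $N_\pm^2=\|\psi_\pm\|^2+\|\psi'_\pm\|^2$. We integrate the last relation over $S$, and use the Cauchy--Schwarz inequality and Eqs. (\ref{baer}) and (\ref{key}):
\[
4\pi R^2\le N_+N_-\le\frac R2\,(\kappa+\max\theta_+)\,N_+^2\,.
\]
By Eq. (\ref{main}), $-8\pi T_aP^a\ge\kappa N_+^2$. Taking the infimum over $T^a$, we arrive at
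\begin{equation}
M\ \ge\ \frac{\kappa R}{\kappa+\max\theta_+}
=R\left(1-\frac{\max\theta_+}{\kappa+\max\theta_+}\right).
\label{Mk}
\end{equation}
Equation (\ref{baer}) also gives
\[
W_s(y)\ge\left[\frac{4\min\theta_+}{R^2(s+\max\theta_+)^2}-\max\theta_-\right]\|y\|^2\,,
\]
and hence $\kappa+\max\theta_+\ge(2/R)\sqrt{\min\theta_+/\max\theta_-}$. Inserting this into Eq. (\ref{Mk}) proves Eq. (\ref{bound}). When the right hand side of Eq. (\ref{bound}) is positive, $\kappa>0$ and $W_\kappa\ge0$ hold automatically, and no assumption on the interior is needed.

On a symmetry sphere of Misner--Sharp mass $m$, with $0\le2m<R$, we may take $\theta_\pm=2w/R$, where $w=\sqrt{1-2m/R}$. Equation (\ref{baer}) is sharp on a round sphere, so $\kappa=2(1-w)/R$ and $B=q/R$. The Gauss frame is the standard one,
\begin{equation}
\ell^a=(1,\hat x)\,,\qquad n^a=(1,-\hat x)\,,\qquad
e^a|_S=dX^a\,,\qquad X^a=(0,R\hat x)\,,
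\label{std}
\end{equation}
where $\hat x\in S^2$. Equation (\ref{p}) gives $M=R(1-w)$, which is equality in Eq. (\ref{bound}).

More generally, let admissible surfaces converge to a marginal surface of irreducible mass $m_{irr}$, so that $R\to2m_{irr}$. If $(\max\theta_+)^2\max\theta_-/\min\theta_+\to0$, then
\begin{equation}
\liminf M\ \ge\ 2m_{irr}\,.
\label{horizon}
\end{equation}
This is the case if $\theta_-\to0$ while $\theta_+$ has a positive limit. It is also the case if $\theta_+\to0$ while $\theta_-$ and $\max\theta_+/\min\theta_+$ stay bounded. Neither symmetry nor stationarity is required.

\subsection{Gravitational angular momentum}

A Lorentz generator $\lambda_{ab}=-\lambda_{ba}$ induces a conformal Killing vector on $S^2$. The Gauss map transfers it to a vector field $Y_\lambda$ on $S$, characterized by
\begin{equation}
\lambda^a{}_b\ell^b-Y_\lambda(\ell^a)\ \propto\ \ell^a\,.
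\label{Y}
\end{equation}
Writing $Y_\lambda=-\frac12\lambda_{ab}Y^{ab}$, we define
\begin{equation}
J^{ab}=L^{ab}+\oint(X^ap^b-X^bp^a)+\oint p_c\,(e^c-dX^c)(Y^{ab})\,.
\label{J}
\end{equation}
The second term is the orbital angular momentum. The third is due to the torsion on $S$, since $e^c=dX^c$ exactly when $de^c|_S=0$. Both will be derived in Section 4.3. Under $X^a\to X^a+c^a$, the tensor $J^{ab}$ changes by $c^aP^b-c^bP^a$, as in special relativity.

If the curvature vanishes on $S$, we found that the Gauss frame is parallel. Then $p=0$ and $e^a|_S=dX^a$. By Eq. (\ref{L}), $L^{ab}$ is proportional to $\epsilon^{ab}{}_{cd}\int_SdX^c\wedge dX^d=0$. Hence $J^{ab}=0$, which completes the proof of (ii).

Suppose now that an axial Killing vector $\zeta$, of period $2\pi$, is tangent to $S$. Its flow preserves the normalized $\ell$ up to a constant factor, which equals one because the flow is periodic. The flow maps Gauss frames to Gauss frames, and by uniqueness it acts on them by global Lorentz transformations. This action of the circle is faithful, since $\gamma$ is a diffeomorphism. We may therefore choose the global frame so that its generator is the rotation with $\lambda_{(2)(1)}=1$.

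Then $\zeta(\ell^a)=\lambda^a{}_b\ell^b$ and $\zeta(u^a)=\lambda^a{}_bu^b$, so that $Y_\lambda=\zeta$ and $\tilde\alpha(\zeta)=\lambda_{ab}\nu^au^b$. The symmetry gives $P^{(1)}=P^{(2)}=0$, and thus $J^{(1)(2)}$ does not depend on the origin of $X^a$. For the choice $\oint X^a=0$ we have $\zeta(X^a)=\lambda^a{}_bX^b$, and the terms with $X^a$ cancel in Eq. (\ref{J}). By Eqs. (\ref{L}) and (\ref{p}), what remains is
\begin{equation}
J^{(1)(2)}=-\frac1{8\pi}\oint\tilde\alpha(\zeta)
+\frac1{8\pi}\oint(\tilde\alpha-\alpha)(\zeta)
=-\frac1{8\pi}\oint\nu\cdot\nabla_u\zeta\,.
\label{komar}
\end{equation}
This is the Komar integral, as asserted in (v). The contribution of $L^{(1)(2)}$ involves only the frame, and it is cancelled exactly.

\subsection{The algebra of the Poincar\'e group}

Fix a compact three-manifold $V$ with boundary $S^2$. We consider the fields $(e_{ai},\Pi^{ai},X^a)$ that satisfy the vacuum constraints of the TEGR \cite{Maluf}, have an admissible boundary, and obey Eqs. (\ref{G1}), (\ref{G2}) and (\ref{X}) with $\gamma$ equal to the identity. By Section 2, all vacuum data with an admissible boundary take this form after a change of frame and of coordinates. As the symplectic potential we take
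\begin{equation}
\Theta=\int_Vd^3x\,\Pi^{ai}\delta e_{ai}+\oint p_a\,\delta X^a\,.
\label{Theta}
\end{equation}
The first term is the usual one, and the second is added here.

For constant $c^a$ and $\lambda_{ab}$, consider the transformation
\begin{equation}
\begin{aligned}
\delta e^a{}_i&=\lambda^a{}_be^b{}_i-{\cal L}_Ye^a{}_i\,,\qquad
\delta\Pi^{ai}=\lambda^a{}_b\Pi^{bi}-{\cal L}_Y\Pi^{ai}\,,\\
\delta X^a&=c^a+\lambda^a{}_bX^b-Y(X^a)\,,
\end{aligned}
\label{delta}
\end{equation}
where $Y$ is a fixed extension of $Y_\lambda$ to $V$. Because $\gamma$ is the identity, $Y$ does not depend on the fields. The transformation preserves $\gamma$, by Eq. (\ref{Y}), and it preserves the other conditions because they are covariant. It also leaves each term of $\Theta$ invariant. Cartan's formula on the space of fields therefore gives
\begin{equation}
i_\delta\,{\bf d}\Theta=-{\bf d}H\,,\qquad H=\Theta(\delta)\,.
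\end{equation}
Thus $H$ generates (\ref{delta}) for the presymplectic form ${\bf d}\Theta$. No boundary term is left over, and the geometry of the boundary is free to vary.

To evaluate $H$ we use the vector constraint $H_k=-e_{ak}\partial_i\Pi^{ai}-\Pi^{ai}T_{aik}=0$, where $T_{aik}=\partial_ie_{ak}-\partial_ke_{ai}$, and the identity
\[
\Pi^{ai}{\cal L}_Ye_{ai}=Y^kH_k+\partial_i(\Pi^{ai}e_{ak}Y^k)\,.
\]
By Eq. (\ref{PL}), the volume term of $\Theta(\delta)$ equals $-\frac12\lambda_{ab}L^{ab}+\oint p\cdot Y_\lambda$. Adding the surface term, we obtain
\begin{equation}
H=c_aP^a-\tfrac12\lambda_{ab}J^{ab}\,,
\end{equation}
with $J^{ab}$ given by Eq. (\ref{J}).

The bracket of two such generators is $\{H',H\}=\delta H'$. The integrals $P^a$ and $J^{ab}$ are invariant under diffeomorphisms and are Lorentz tensors, so that
\[
\delta P^a=\lambda^a{}_bP^b\,,\qquad
\delta J^{ab}=\lambda^a{}_cJ^{cb}+\lambda^b{}_cJ^{ac}+c^aP^b-c^bP^a\,.
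\]
Reading off the coefficients of $c_a$ and $\lambda_{ab}$, we find
\begin{equation}
\begin{aligned}
\{P^a,P^b\}&=0\,,\\
\{P^a,J^{bc}\}&=\eta^{ac}P^b-\eta^{ab}P^c\,,\\
\{J^{ab},J^{cd}\}&=\eta^{ac}J^{bd}+\eta^{bd}J^{ac}-\eta^{ad}J^{bc}-\eta^{bc}J^{ad}\,.
\end{aligned}
\end{equation}
This proves (iv).

\section{Large and small spheres}

\subsection{Two estimates}

We identify $S$ with the unit sphere, choose a length $r$, and consider the rescaled data $d=(q/r^2,\chi/r,\alpha,r\theta_-)$, for any normalization of $\ell$. A symmetry sphere has $d_w=(q_0,wq_0,0,2w)$, and $d_1$ is the flat case. Distances between data or frames are measured after rescaling to $r=1$.

The first estimate is the following. \emph{If $d$ is within a small distance $\epsilon$ of $d_w$ in $C^5$, with $\frac12\le w\le1$, then $S$ is admissible and, after a global Poincar\'e transformation, the Gauss frame and $X^a$ are within $O(\epsilon)$ of (\ref{std}) in $C^1$.}

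Admissibility is clear, and the boost that enforces ${\rm div}\,\alpha=0$ is $1+O(\epsilon)$. The coefficients of ${\cal D}$ differ by $O(\epsilon)$ from those of the round operator, which is an isomorphism from $H^1$ to $L^2$. Hence the infimum of the ratio of the two terms in Eq. (\ref{W}) is $4(1+O(\epsilon))/(2w+s)^2$, uniformly in $s$. It follows that $\kappa=2(1-w)+O(\epsilon)$, and that $B=q_0+O(\epsilon)$ in $C^{4,1/2}$.

The linearization of the conformal class of $\gamma^*q_0$ at the identity is the conformal Killing operator. It is surjective, because $S^2$ has no transverse traceless tensors. The implicit function theorem gives a solution of Eq. (\ref{unif}) with $\gamma={\rm id}+O(\epsilon)$ in $C^{5,1/2}$. The formulae of Section 2.2 involve three derivatives of $\gamma$, and Eq. (\ref{X}) is elliptic. This proves the estimate.

The second estimate concerns $P^a$ and $I^{ab}=L^{ab}+\oint(X^ap^b-X^bp^a)$, which make sense for an arbitrary frame and arbitrary functions $X^a$. \emph{Let $d$ be within $\epsilon'$ of $d_1$. If two pairs $(e,X)$ and $(e',X')$ are within $\epsilon'$ of (\ref{std}) and within $\epsilon$ of each other in $C^1$, then}
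\begin{equation}
P^a-P'^a=O(r\epsilon\epsilon')\,,\qquad I^{ab}-I'^{ab}=O(r^2\epsilon\epsilon')\,.
\label{second}
\end{equation}

The integrands are smooth functions of $d$, of $X^a$, and of the frame and its first derivatives. By the mean value theorem, it suffices to show that the first variation in $(e,X)$ vanishes for the flat data and the pair (\ref{std}). We have
\[
c_aP^a-\tfrac12\lambda_{ab}I^{ab}=\oint p_a\xi^a-\frac1{8\pi}\oint\lambda_{ab}\nu^au^b\,,
\]
where $\xi^a=c^a+\lambda^a{}_bX^b=(c^0+{\bf b}\cdot\hat x,\ {\bf c}+{\bf\Omega}\times\hat x)$. The variation of $X^a$ does not contribute, since $p=0$. A local boost $\boldsymbol\beta$ and a local rotation $\boldsymbol\rho$ give $\delta u^a=(0,\boldsymbol\beta)$ and $\delta\nu^a=(\boldsymbol\beta\cdot\nu,\boldsymbol\rho\times\nu)$. By Eq. (\ref{p}),
\[
8\pi\,\xi^a\delta p_a=-\xi^0\,\partial_A\boldsymbol\rho\cdot(\nu\times E_A)
+\partial_A\boldsymbol\beta\cdot\left[\boldsymbol\xi\times(\nu\times E_A)\right].
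\]
The operator $(\nu\times E_A)\partial_A$ is skew-adjoint, so the integral of this expression is
$\oint[\boldsymbol\rho\cdot(\nu\times{\bf b})+\nu\cdot({\bf\Omega}\times\boldsymbol\beta)]$.
This is also the variation of $\oint\lambda_{ab}\nu^au^b$. The two cancel, and Eq. (\ref{second}) follows.

\subsection{The limits}

In what follows, the global Poincar\'e frame on each sphere is the one provided by the first estimate. Fall-off conditions are assumed to hold with six derivatives.

Consider first initial data with $h_{ij}=g_{ij}-\delta_{ij}=O(r^{-\tau})$ and $K_{ij}=\nabla_iu_j=O(r^{-1-\tau})$, where $\tau>1/2$, and with integrable matter densities. On the coordinate spheres we may take $\epsilon,\epsilon'=O(r^{-\tau})$. Let $e'$ be the tetrad in the time gauge with a symmetric triad. Up to $O(r^{-1-2\tau})$, Eq. (\ref{p}) gives
\begin{equation}
16\pi p'^{(0)}=(\partial_jh_{jk}-\partial_kh_{jj})\,\hat x^k\,,\qquad
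8\pi p'^{(i)}=-(K_{ik}-K_{jj}\delta_{ik})\,\hat x^k\,.
\label{adm}
\end{equation}
These are the ADM integrands. Since $P^a-P'^a=O(r^{1-2\tau})$, the vector $P^a$ tends to the ADM energy-momentum.

Suppose further that $g_{ij}=(1+m/2r)^4\delta_{ij}+O(r^{-1-\mu})$ and $K_{ij}=O(r^{-2-\mu})$, with $m\ge0$ and $\mu>0$. We compare with the Schwarzschild sphere of radius $r(1+m/2r)^2$, on which $e'$ is the Gauss frame. Now $\epsilon=O(r^{-1-\mu})$ and $\epsilon'=O(1/r)$, so that $r^2\epsilon\epsilon'=O(r^{-\mu})$. The last term of Eq. (\ref{J}) is of this order, because after rescaling $p=O(\epsilon')$ and $e-dX=O(\epsilon)$.

We expand $I'^{ab}$ in $h_{ij}$ and $K_{ij}$. The non-linear terms, and the effect of replacing $X'^i$ by $x^i$, vanish by symmetry for the exact Schwarzschild data. They are therefore $O(r^{-\mu})$ as well. To first order, $\nu^{(i)}$ times the area element equals $\hat x^i+\frac12(h_{jj}\hat x^i-h_{ij}\hat x^j)$ times the Euclidean area element. Hence, with Euclidean integrals and up to $O(r^{-\mu})$,
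\begin{equation}
\begin{aligned}
J^{(i)(j)}&=-\frac1{8\pi}\oint(x^iK_{jk}-x^jK_{ik})\,\hat x^k\,,\\
J^{(i)(0)}&=\frac1{16\pi}\oint\left[x^i(\partial_jh_{jk}-\partial_kh_{jj})\,\hat x^k
-h_{ij}\hat x^j+h_{jj}\hat x^i\right].
\end{aligned}
\end{equation}
These are the standard integrals for the angular momentum and the center of mass moment \cite{RT}. Thus $J^{ab}$ converges whenever they do, and to the same values.

At future null infinity we use the Bondi--Sachs form \cite{MW},
\[
ds^2=-e^{2\beta}(F\,dt^2+2\,dt\,dr)+r^2h_{IJ}(dx^I-U^Idt)(dx^J-U^Jdt)\,,
\]
where $t$ is the retarded time and $\det h=\det q_0$. The expansions are
\[
\begin{aligned}
h_{IJ}&=(q_0)_{IJ}+C_{IJ}/r+O(r^{-2})\,,&\quad \beta&=O(r^{-2})\,,\\
U^I&=-D_JC^{IJ}/2r^2+O(r^{-3})\,,& F&=1-2m_B/r+O(r^{-2})\,,
\end{aligned}
\]
with $D$ the connection of $q_0$ and $m_B$ the mass aspect. On the spheres of constant $t$ and $r$ we take $\ell=\partial_r$ and $n=e^{-2\beta}(2\partial_t+2U-F\partial_r)$. Then
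\[
\theta_+=\frac2r\,,\qquad \theta_-=2e^{-2\beta}\Big(\frac Fr-D_IU^I\Big),\qquad
\alpha_I=\frac{D^JC_{IJ}}{2r}+O(r^{-2})\,,
\]
and $\epsilon,\epsilon'=O(1/r)$. Let $e'$ have $\ell^a$ and $n^a$ as in Eq. (\ref{std}), and $e'^a|_S=r(0,d\hat x\circ A)$ with $A=(q_0^{-1}h)^{1/2}$. In this frame $\tilde\alpha=0$ and $r\tilde\theta_\pm={\rm tr}A^{-1}=2+O(r^{-2})$. Therefore
\[
8\pi r^2p'^a=\left(2m_B-\tfrac12D_ID_JC^{IJ}\right)(1,\hat x)
-\tfrac12D_JC^{IJ}\,(0,\partial_I\hat x)+O(1/r)\,.
\]
The terms in $C^{IJ}$ integrate to zero, because $C^{IJ}$ is trace free and $D_ID_J\hat x$ is pure trace. By Eq. (\ref{second}), $P^a$ tends to the Bondi energy-momentum $\frac1{4\pi}\int m_B\,(1,\hat x)\,d\Omega$.

Finally, take the spheres $t=0$, $|x|=r$ in Riemann normal coordinates at a point, for which $\epsilon,\epsilon'=O(r^2)$. Let $e'$ be parallel along the radial geodesics. Its constant spinors satisfy $\nabla\psi=O(r)$. Equations (\ref{QP}), (\ref{witten}) and (\ref{second}) then give
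\begin{equation}
P^a=-\frac{4\pi r^3}3\,T^a{}_{(0)}+O(r^4)\,,
\end{equation}
where $T_{ab}=G_{ab}/8\pi$. This is the energy-momentum of the enclosed matter.

\section{The Kerr space-time}

We consider the spheres of constant $t$ and $r>r_+$ in Boyer--Lindquist coordinates, for $0\le a\le m$. We abbreviate $s=\sin\theta$ and $c=\cos\theta$, and write
\[
\Delta=r^2+a^2-2mr\,,\qquad\rho^2=r^2+a^2c^2\,,\qquad
\Sigma^2=(r^2+a^2)\rho^2+2mra^2s^2\,.
\]
The slices have $g_{rr}=\rho^2/\Delta$, $g_{\theta\theta}=\rho^2$ and $g_{\phi\phi}=\Sigma^2s^2/\rho^2$. The lapse is $\rho\sqrt\Delta/\Sigma$, and the dragging velocity is $2mar/\Sigma^2$. We take $u$ normal to the slices and $E_A$ along $\partial_\theta$ and $\partial_\phi$. Then $\alpha$ is an axially symmetric multiple of $d\phi$, so that ${\rm div}\,\alpha=0$, and
\begin{equation}
\chi_{11}=\frac{r\sqrt\Delta}{\rho^3}\,,\qquad
\chi_{22}=\frac{\rho f\sqrt\Delta}{\Sigma^2}\,,\qquad
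|\chi_{12}|=\frac{2ma^3r\,s^2|c|\sqrt\Delta}{\rho^3\Sigma^2}\,,
\end{equation}
where $f=r-ma^2s^2(r^2-a^2c^2)/\rho^4$. Moreover $\theta_+=\theta_-=\chi_{11}+\chi_{22}$.

Let us verify that all these spheres are admissible. Since $ma^2<r^3$, we have $f\ge r-ma^2s^2/r^2$, which is positive and at least $rc^2$. Also
\begin{equation}
\det\chi=\frac{r\Delta}{\rho^2\Sigma^2}
\left[f-rc^2\,\frac{4m^2a^6s^4}{\rho^4\Sigma^2}\right].
\end{equation}
The fraction inside the brackets is smaller than one, because $\rho^4\ge r^4>m^2a^2$ and $\Sigma^2\ge2a^4(1+s^2)\ge4a^4s^4$. Hence $\chi$ is positive definite and $\theta_->0$.

The Gauss frame therefore exists at every radius and for every spin. For $a<m$ the bifurcation sphere serves as the inner boundary in Section 3.2, and $P^a$ is future causal. The inequality $W_0\ge0$, and with it this conclusion, extends to $a=m$ by continuity. Equation (\ref{komar}) gives
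\begin{equation}
J^{(1)(2)}=ma\qquad\mbox{for all }r>r_+\,.
\end{equation}
As $r\to\infty$ we have $M\to m$. As $r\to r_+$, the function $\theta_+/\sqrt\Delta=r/\rho^3+\rho f/\Sigma^2$ stays between two positive constants. Equation (\ref{bound}) gives $M\ge R-O(\sqrt\Delta)$, and thus
\begin{equation}
\liminf_{r\to r_+}M\ \ge\ \sqrt{r_+^2+a^2}=2m_{irr}\,.
\end{equation}
For $a>\sqrt3\,m/2$, the spheres close to the horizon have negative Gauss curvature near the poles \cite{Smarr}. They lie outside the range of the theorems of Refs.~\cite{BY}.

The frame used in Ref.~\cite{Maluf} for the Kerr horizon was chosen by a different rule, but its energy obeys the same bound. An elementary integration shows that the closed expression given there equals
\[
E=2m_{irr}+\frac14\int_{-1}^1\frac{(2m_{irr}-\rho)^2}{\rho}\,dc\,,\qquad r=r_+\,.
\]
The excess is non-negative and of order $a^4$, which accounts for the near coincidence observed in that reference.

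\section{Final remarks}

The definition of $P^a$ in the TEGR has been left unchanged. What has been added is a rule for the frame, which makes $P^a$ causal, and the terms that complete $L^{ab}$ to a total angular momentum. The frame is obtained from a Poisson equation, an eigenvalue problem and a conformal map, and the remaining steps are explicit.

The convexity of $S$ was used only to make $B$ positive definite. If one assumes merely that $\theta_+>0$, and that $\theta_->0$ somewhere, one may take $B=\frac12(\theta_++\kappa)\,q$ in Eq. (\ref{G1}). The proofs use only that $B$ is symmetric, positive, of trace $\theta_++\kappa$ and naturally associated with $S$, and that it is close to $q_0$ for nearly round data. The one exception is the vanishing of the charges in flat space-time, which requires $B=\chi$ there. All other results hold for this larger class of surfaces.

The construction also has a time-reversed version, in which $\chi^-$ takes the place of $\chi$ and $\theta_\pm$ are exchanged. Combined with the previous remark, it gives the bound (\ref{horizon}) for any smooth family of untrapped spheres that converges to a black hole apparent horizon with $\theta_+=0$ and $\theta_->0$. As in the Dougan--Mason construction, the two versions need not agree.

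Some limitations should be stated. The translations in Eq. (\ref{delta}) act on $X^a$ and do not move $S$ in space-time, so $P^{(0)}$ is not claimed to generate time evolution. The limit of $J^{ab}$ has been established for asymptotically Schwarzschild data, but not under general parity conditions or at null infinity. We have not addressed the monotonicity of $M$, or its relation to the total mass of an enclosing space-time.

\end{document}
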